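\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hm}{\mathcal{H}^1}

\title{Emission tomography with multi-bang attenuation of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an attenuation $a$ and a source $f$ from the planar attenuated Radon transform $R_af$ when $a$ takes finitely many values. We prove uniqueness when the level sets of $a$ are arbitrary sets of finite perimeter and $f$ is continuous and non-negative, provided the lines tangent to the interfaces, and their limits, meet $\{f>0\}$. Earlier results needed nested convex or piecewise analytic interfaces. For piecewise $C^2$ interfaces we also allow $f$ to jump, and for polygonal attenuation any non-zero, non-negative $C^1$ source suffices. Finally, we construct examples of non-uniqueness in which the attenuation has no symmetry and neither source is radial.
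\end{abstract}

\section{Introduction}

Emission tomography measures radiation which is produced inside a body and partly absorbed on its way out. We work in the plane, with a source density $f$ and an attenuation $a$ which are bounded and compactly supported. The flux $u(x,\theta)$ of photons at $x$ in the direction $\theta\in\Sp$ solves
\begin{equation}\label{transport}
\theta\cdot\nabla u+au=f,\qquad u(x+t\theta,\theta)=0\ \text{ for } t\ll0 .
\end{equation}
Write $\theta=(\cos\omega,\sin\omega)$ and $\theta^\perp=(-\sin\omega,\cos\omega)$. The flux leaving along the directed line $(s,\theta)$ is the attenuated Radon transform
\[
R_af(s,\theta)=\int_{\R} f(s\theta^\perp+t\theta)e^{-Da(s\theta^\perp+t\theta,\theta)}\dd t,\qquad Da(x,\theta)=\int_0^\infty a(x+t\theta)\dd t .
\]
The identification problem of single photon emission computed tomography (SPECT) asks whether $R_af$ determines $a$ as well as $f$.

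For known $a$ the source can be reconstructed \cite{ABK,Nov,Nat,BS}. For unknown $a$ uniqueness fails among radial pairs \cite{Ste}. Solmon \cite{Sol} showed that for the exponential Radon transform radial sources are the only obstruction. Stefanov \cite{Ste} proved generic local uniqueness for smooth coefficients under a non-trapping condition, and Bukhgeim \cite{Buk} considered multiples of the characteristic function of a star-shaped domain.

Our starting point is the work of Holman and Richardson on \emph{multi-bang} attenuations, which take finitely many values. In \cite[Theorem 2]{HR1} they proved uniqueness when the interfaces bound nested, piecewise smooth convex sets, $0\le f\in C^1_c$ is not zero, and the tangents at points of non-zero curvature meet $\{f>0\}$. In \cite[Theorem 1]{HR2} they treated piecewise analytic interfaces without cusps and piecewise $C^2$ sources, under a non-cancellation condition. They suggested there that the restrictions on analyticity and cusps should be removable \cite[Remark 2]{HR2}. Recently Heikkil\"a, Helin, Holman, Jathar and Railo \cite{PGET} verified non-cancellation and obtained stability for coefficients which are constant on known discs. These results all rest on expansions of the data at a line tangent to a smooth curve.

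We prove the following.
\begin{enumerate}
\item Theorem \ref{thm1}. For arbitrary bounded coefficients, two pairs with the same data have the same source and flux outside the convex hull of the set where the attenuations differ.
\item Theorem \ref{thm2}, the main result. Uniqueness holds for multi-bang attenuations whose level sets merely have finite perimeter, and for continuous non-negative sources, when the tangent lines are visible in the data. There may be infinitely many components, cusps and corners. The result is false if the sources may jump on the interfaces.
\item Theorem \ref{thm3}. The theorem of \cite{HR2} holds for piecewise $C^2$ interfaces, with cusps allowed, and piecewise $C^1$ sources. Polygonal attenuations need no visibility hypothesis (Corollary \ref{cor:poly}), and \cite[Theorem 2]{HR1} is a special case of our results (Corollary \ref{cor:nested}).
\item Theorem \ref{thm4}. In view of Solmon's theorem, one might hope to drop the visibility hypothesis at the price of excluding radial sources or radial differences of attenuations. This is false, even for nested convex interfaces.
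\end{enumerate}
The proof of Theorem \ref{thm1} uses the holomorphic integrating factors of \cite{ABK,Nov,Nat,BS}. For sufficiently smooth attenuation the result is essentially that of Fujiwara, Sadiq and Tamasan \cite{FST}. For Theorem \ref{thm2} we replace the expansions at tangent lines by a logarithmic divergence of an angular average of the data, which survives at almost every point of a rectifiable set. Theorem \ref{thm3} follows the strategy of \cite{HR2}, with identities that need fewer derivatives.

Section \ref{sec:uniq} contains the definitions and the uniqueness theorems, Section \ref{sec:non} the counterexamples, and Section \ref{sec:conc} the questions we leave open.

\section{Uniqueness results for the identification problem}\label{sec:uniq}

\subsection{Set-up and definitions}

A \emph{pair} $(a,f)$ consists of two real, bounded, compactly supported Borel functions. Two pairs \emph{have the same data} if $R_{a_1}f_1=R_{a_2}f_2$ almost everywhere. In that situation we write $b=a_1-a_2$, and $Q$ is the convex hull of the essential support of $b$. The disc of radius $\rho$ about the origin is $B_\rho$. We put $E=e^{-Da}$ and
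\[
w(x,\theta)=E(x,\theta)u(x,\theta)=\int_{-\infty}^0 f(x+t\theta)E(x+t\theta,\theta)\dd t ,
\]
which is the part of the measurement emitted before the point $x$.

For $h$ supported in a fixed disc,
\[
\int_0^{2\pi}\!\!\int_\R|h(y+t\theta)|\dd t\dd\omega=2\int\frac{|h(z)|}{|z-y|}\dd z\le C\|h\|_{L^3}.
\]
Hence $E(y,\cdot)$, $u(y,\cdot)$ and $w(y,\cdot)$ are defined in $L^1(\Sp)$ for \emph{every} $y$, depend continuously on $y$, and converge uniformly in $y$ when $a$ is mollified. In particular, a linear inequality between them which holds almost everywhere on an open set $U\times I$ holds for every $y\in U$ and almost every $\theta\in I$.

\begin{defn}[Multi-bang of finite perimeter]
An attenuation $a$ is multi-bang of finite perimeter if it takes finitely many values and its distributional gradient $\nabla a$ is a finite measure.
\end{defn}

Equivalently, the finitely many level sets have finite perimeter. By De Giorgi's structure theorem \cite[Sections 3.5 and 4.4]{AFP}, $\nabla a=[a]\,\nu\,\Hm|_{J_a}$. Here the jump set $J_a$ is countably rectifiable with $\Hm(J_a)<\infty$, the jump $[a]$ takes finitely many non-zero values, and $\nu$ is a unit normal to the approximate tangent line $T_x$, which exists at $\Hm$-almost every $x\in J_a$.

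\begin{defn}[$\mathcal K_a$]
The set $\mathcal K_a$ is the support of the image of $\Hm|_{J_a}$ under the map $x\mapsto(x,T_x)$ into the space of lines with a marked point.
\end{defn}

For piecewise $C^1$ interfaces $\mathcal K_a$ consists of the tangent lines, including one-sided tangents at corners. In general it is compact, and its marked points form the support of $\nabla a$. Since approximate tangents of rectifiable sets agree almost everywhere on their intersection, $\mathcal K_b\subset\mathcal K_{a_1}\cup\mathcal K_{a_2}$.

\begin{defn}[Visible line]
Let $f\ge0$. A line $L$ is visible if $R_af$ is essentially bounded below by a positive constant in a neighbourhood of $L$.
\end{defn}

Visibility can be read off from the data. It does not depend on the direction of $L$, because $E$ is bounded above and below. For continuous $f$ it means exactly that $L$ meets $\{f>0\}$.

\subsection{Theorem \ref{thm1} and related results}

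\begin{theorem}\label{thm1}
If two pairs have the same data, then $f_1=f_2$ almost everywhere outside $Q$, and $u_1=u_2$ almost everywhere on $(\R^2\setminus Q)\times\Sp$. In particular $a_1=a_2$ implies $f_1=f_2$.
\end{theorem}

In this subsection $V_k$ denotes the $k$th Fourier coefficient of $V(x,\theta)$ in $\omega$, and $z=x_1+ix_2$. Since $\theta\cdot\nabla=e^{i\omega}\partial+e^{-i\omega}\bar\partial$, we have $(\theta\cdot\nabla V)_k=\partial V_{k-1}+\bar\partial V_{k+1}$. We first check that the usual integrating factor exists for bounded $a$.

\begin{lemma}\label{lem:W}
There is $W\in L^2_{\rm loc}(\R^2\times\Sp)$ with $\theta\cdot\nabla W=a$ such that $e^{W}$ and $e^{-W}$ are bounded and have no negative Fourier modes.
\end{lemma}
\begin{proof}
The function $A=\frac12(Da(x,-\theta)-Da(x,\theta))$ is real, bounded and odd in $\theta$, and $\theta\cdot\nabla A=a$. Let $W=2\sum_{k>0}A_ke^{ik\omega}$. The non-zero modes of $\theta\cdot\nabla W$ vanish because those of $\theta\cdot\nabla A$ do and $A$ is odd. In polar coordinates $A_1=a*\frac1{2\pi z}$, so the zeroth mode is $2\bar\partial A_1=a$. Finally $W(x,\cdot)$ lies in the Hardy space $H^2$ and has bounded real part $A$, so $e^{\pm W(x,\cdot)}\in H^\infty$ with uniform bounds.
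\end{proof}

\begin{lemma}\label{lem:half}
Let $V$ be bounded with compact support in $\R^2\times\Sp$. If $\theta\cdot\nabla V$ has no negative modes on an open half-plane $H$, then $V_k=0$ on $H$ for all $k\le0$.
\end{lemma}
\begin{proof}
After mollifying in $x$ and shrinking $H$ slightly, we may assume that $V$ is smooth in $x$ and $H=\{x_2>0\}$. Take the Fourier transform in $x_1$, with dual variable $\xi<0$. The equations $\bar\partial V_k=-\partial V_{k-2}$, $k\le0$, become $(\xi+\partial_2)\hat V_k=-(\xi-\partial_2)\hat V_{k-2}$. For smooth $\phi$ vanishing for large $x_2$, with norms in $L^2(0,\infty)$,
\[
\|(\xi+\partial_2)\phi\|^2-\|(\xi-\partial_2)\phi\|^2=-2\xi|\phi(0)|^2\ge0 .
\]
Therefore $\|(\xi+\partial_2)\hat V_k\|\le\|(\xi+\partial_2)\hat V_{k-2}\|$ for $k\le0$. By Bessel's inequality these norms tend to zero as $k\to-\infty$, so they all vanish. As $\hat V_k$ vanishes for large $x_2$, we get $\hat V_k=0$ for $\xi<0$ and $x_2>0$. But $\hat V_k$ is entire in $\xi$, so $V_k=0$ on $H$.
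\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $v=u_1-u_2$. For large $|x|$, either the backward or the forward ray from $x$ misses all the supports. In the first case $u_1=u_2=0$, and in the second $u_1$ and $u_2$ both equal the data. Thus $v$ has compact support.

Let $H$ be an open half-plane disjoint from $Q$, take $W$ from Lemma \ref{lem:W} for $a_1$, and put $V=e^Wv$. By \eqref{transport}, $\theta\cdot\nabla V=e^W(f_1-f_2)$ on $H$, and this has no negative modes. By Lemma \ref{lem:half}, $v=e^{-W}V$ has only strictly positive modes on $H$. Since $v$ is real it vanishes there, and then so does $f_1-f_2$. Such half-planes cover $\R^2\setminus Q$.
\end{proof}

\subsection{Theorem \ref{thm2} and related results}

\begin{theorem}\label{thm2}
Let two pairs have the same data. Suppose that $a_1,a_2$ are multi-bang of finite perimeter, and that $f_1,f_2$ are non-negative and continuous at $\Hm$-almost every point of $J_b$.
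\begin{enumerate}
\item If $x_0$ is an extreme point of $Q$ and $(x_0,L)\in\mathcal K_b$, then $L$ is not visible.
\item If every line occurring in $\mathcal K_b$ is visible, in particular if every line occurring in $\mathcal K_{a_1}\cup\mathcal K_{a_2}$ is visible, then $a_1=a_2$ and $f_1=f_2$ almost everywhere.
\end{enumerate}
\end{theorem}

The following consequence imposes no visibility condition on the competing pair.

\begin{corollary}\label{cor:one}
Let $a$ be multi-bang of finite perimeter, let $f\ge0$ be continuous, and let $\Omega$ be compact. Suppose that $f>0$ on $\Omega$, or that $\{f>0\}$ is connected and its convex hull contains $\Omega$. Then $R_af$ determines $(a,f)$ among all pairs with a continuous non-negative source and a multi-bang attenuation of finite perimeter equal to $a$ outside $\Omega$.
\end{corollary}
\begin{proof}
In both cases every line meeting $\Omega$ meets $\{f>0\}$, and every line in $\mathcal K_b$ meets $\Omega$.
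\end{proof}

We prepare the proof of Theorem \ref{thm2} with two lemmas. Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\psi(0)>0$, and let $\psi_r(s)=r^{-1}\psi(s/r)$. Then
\begin{equation}\label{kernel}
\int_0^{2\pi}\psi_r(y\cdot\theta^\perp)\dd\omega\le\frac{C}{\max(r,|y|)} .
\end{equation}
For $\varphi\in C^\infty(\Sp)$ define
\begin{align*}
I_r&=-\iint R_af(s,\theta)\,\psi_r'(s)\varphi(\theta)\dd s\dd\omega,\\
M_r&=\int_{\R^2}\Big(\int_0^{2\pi}\psi_r(y\cdot\theta^\perp)\varphi(\theta)\,w(y,\theta)\,\theta^\perp\dd\omega\Big)\cdot\nabla a(\mathrm{d}y).
\end{align*}
The inner integral is continuous in $y$, so $M_r$ makes sense whenever $\nabla a$ is a finite measure. The appearance of $w$ as the weight for variations of $a$ is familiar from the linearisation in \cite{Ste}.

\begin{lemma}\label{lem:log}
If $\nabla a$ is a finite measure and $f$ is continuous at the origin, then $I_r+M_r=o(\log(1/r))$ as $r\to0$.
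\end{lemma}
\begin{proof}
The quantity $S_r(f)=I_r+M_r$ is linear in $f$. We prove three bounds whose constants depend only on $\psi$, $\varphi$, $\|a\|_\infty$, the total variation of $a$, and the radius $\rho_0$ of a disc containing the supports. For fixed $r$, both $I_r$ and $M_r$ converge when $a$ is mollified, so in proving the bounds we may assume that $a$ is smooth. We write $y=s\theta^\perp+t\theta$.

(i) If $f\in C^1$, then $\partial_sR_af=\int(E\,\partial_sf-w\,\partial_sa)\dd t$. Hence $|S_r(f)|\le C\|\nabla f\|_\infty$.

(ii) If $f$ vanishes outside $B_{2r}$, then $|I_r|\le C\|f\|_\infty$ and $|w|\le Cr\|f\|_\infty$. By \eqref{kernel}, $|S_r(f)|\le C\|f\|_\infty$.

(iii) If $f$ vanishes in $B_{2r}$, we claim that
\[
|S_r(f)|\le C\Lambda,\qquad \Lambda=\sup_{|s|<r,\ \theta}\int|f(s\theta^\perp+t\theta)|\frac{\mathrm{d}t}{|t|}.
\]
Where $f\psi_r\ne0$ we have $|t|\ge r\ge|s|$. At fixed $y$,
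\[
\partial_\omega s=-t,\qquad\partial_\omega t=s,\qquad \partial_\omega E=-E\int_t^\infty(t'-t)\,\partial_sa(s\theta^\perp+t'\theta)\dd t' .
\]
So $\psi_r'(s)=-t^{-1}\partial_\omega\psi_r(s)$, and integration by parts in $\omega$ gives
\begin{align*}
I_r={}&-\iint fE\,\psi_r\,\partial_\omega(\varphi/t)\dd y\dd\omega\\
&+\iint\psi_r\varphi\iint_{t<t'}\Big(\frac{t'}{t}-1\Big)(fE)(t)\,\partial_sa(t')\dd t\dd t'\dd s\dd\omega ,
\end{align*}
where in the second line the functions are restricted to the line $(s,\theta)$. The first term is at most $C\Lambda$ in modulus, since $|\partial_\omega(\varphi/t)|\le C/|t|$. In the second, the summand $-1$ contributes exactly $-M_r$. By \eqref{kernel}, the summand $t'/t$ contributes at most
\[
C\Lambda\int\frac{|y|\,|\nabla a(y)|}{\max(r,|y|)}\dd y\le C\Lambda .
\]

Now write $f=f(0)\zeta+\tilde f$ with $\zeta\in C_c^\infty$ and $\zeta(0)=1$. Apply (i) to $\zeta$, (ii) to $\tilde f\chi_{B_{2r}}$, and (iii) to the rest of $\tilde f$. For the last part,
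\[
\Lambda\le2\int_r^{\rho_0}\sup_{|y|\le2t}|\tilde f(y)|\,\frac{\mathrm{d}t}{t}=o(\log(1/r)),
\]
because $\tilde f(y)\to0$ as $y\to0$.
\end{proof}

The data thus see the jump of $a$ multiplied by the unknown weight $w$. The next lemma shows that near an extreme point of $Q$ a suitable combination of the weights for the two directions is almost the same for both pairs.

\begin{lemma}\label{lem:compare}
Let two pairs with non-negative sources have the same data. Suppose that the line through $x_0$ with direction $\theta_0$ is visible, and that the ray $\{x_0+t\theta_0:t>0\}$ misses $Q$. For every $\epsilon>0$ there are $\lambda,c>0$ and neighbourhoods $U$ of $x_0$ and $I$ of $\theta_0$ such that the functions $P_j(y,\theta)=w_j(y,\theta)+\lambda w_j(y,-\theta)$ satisfy
\[
P_1\ge c,\qquad|P_1-P_2|\le\epsilon P_1
\]
for every $y\in U$ and almost every $\theta\in I$.
\end{lemma}
\begin{proof}
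It suffices to prove this for almost every $(y,\theta)$. Put $p_j=w_j(y,\theta)$ and $q_j=w_j(y,-\theta)$. The constants $C$ and $c_0$ below do not depend on $\lambda$ or $\eta$.

Given $\eta>0$, the ray $\{y+t\theta:t\ge\eta\}$ misses $Q$ for all $(y,\theta)$ near $(x_0,\theta_0)$. At $(y+\eta\theta,\theta)$ we then have $E_1=E_2$, and $u_1=u_2$ by Theorem \ref{thm1}. Since $w_j$ is Lipschitz along lines, $|p_1-p_2|\le C\eta$.

The measurement along the line through $y$ in the direction $-\theta$ equals $q_j+\sigma_j$, where $\sigma_j$ is a weighted integral of $f_j$ over $\{y-t\theta:t>0\}$. The number $p_j$ is an integral of $f_j$ over the same ray with a comparable weight, so $0\le\sigma_j\le Cp_j$. The measurements agree, hence
\begin{equation}\label{reverse}
|q_1-q_2|\le C(p_1+p_2).
\end{equation}
Visibility also gives $p_1+q_1\ge c_0>0$ near $(x_0,\theta_0)$. For $\lambda\le1$ we obtain $P_1\ge\lambda c_0$ and
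\[
|P_1-P_2|\le C\eta+C\lambda p_1\le C\Big(\frac{\eta}{\lambda c_0}+\lambda\Big)P_1 .
\]
Choose $\lambda$ small, and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $x_0$ is extreme, $(x_0,L)\in\mathcal K_b$, and $L$ is visible. At least one of the two open half-lines of $L$ issuing from $x_0$ misses $Q$; let $\theta_0$ be its direction.

Let $m$ be $\Hm$ restricted to $J_{a_1}\cup J_{a_2}$, and write $\nabla a_j=\beta_j\nu\,m$ with a common normal $\nu$. The attenuations take finitely many values, so there is $d>0$ with $|\beta_1-\beta_2|\ge d$ almost everywhere on $J_b$. Apply Lemma \ref{lem:compare} with $\epsilon$ so small that $\epsilon\|\beta_2\|_\infty\le d/2$. We may take $I$ to be an open arc of length less than $1$.

By the definition of $\mathcal K_b$, a subset of $J_b\cap U$ of positive length has a tangent direction $\tau$ in $I$. Choose a point in this subset at which
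\begin{itemize}
\item $f_1$ and $f_2$ are continuous, and $|\beta_1-\beta_2|\ge d$;
\item the blow-ups of $m$ converge to length measure on the tangent line \cite[Theorem 2.83]{AFP};
\item $\beta_1\nu$ and $\beta_2\nu$ have Lebesgue points with respect to $m$.
\end{itemize}
Move the origin to this point, and choose signs so that $\nu(0)=\tau^\perp$. Let $0\le\varphi_0\in C_c^\infty(I)$ equal $1$ near $\tau$, and use $\varphi(\theta)=\varphi_0(\theta)-\lambda\varphi_0(-\theta)$. The numbers $I_r$ are the same for both pairs. Since $\psi$ is even, Lemma \ref{lem:log} gives
\[
\iint\psi_r(y\cdot\theta^\perp)\varphi_0(\theta)\,\theta^\perp\cdot\nu(y)\,\big(\beta_1(y)P_1-\beta_2(y)P_2\big)\dd\omega\dd m(y)=o(\log(1/r)).
\]
A finite positive measure $\sigma$ with $\sigma(B_\rho)=o(\rho)$ satisfies
\[
\int\frac{\mathrm{d}\sigma(y)}{\max(r,|y|)}=\int_r^\infty\frac{\sigma(B_\rho)}{\rho^2}\dd\rho=o(\log(1/r)).
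\]
By \eqref{kernel} we may therefore restrict $y$ to $U$ and replace $\beta_j\nu$ by $\beta_j(0)\tau^\perp$. On $U\times I$ we have $\theta^\perp\cdot\tau^\perp\ge1/2$, and
\[
\beta_1(0)P_1-\beta_2(0)P_2=(\beta_1(0)-\beta_2(0))P_1+\beta_2(0)(P_1-P_2)
\]
has a fixed sign and modulus at least $cd/2$. It follows that
\begin{equation}\label{small}
\int_U\int\psi_r(y\cdot\theta^\perp)\varphi_0(\theta)\dd\omega\dd m(y)=o(\log(1/r)).
\end{equation}

On the other hand, let $\Sigma$ be a narrow cone about $\tau$. For $y\in\Sigma$ with $|y|\ge Cr$, the inner integral in \eqref{small} is at least $c'/|y|$, with $c'>0$. Also $m(\Sigma\cap B_{2\rho}\setminus B_\rho)\ge\rho/2$ for all small $\rho$. Summing over dyadic $\rho$, we see that the left side of \eqref{small} is at least a positive multiple of $\log(1/r)$. This contradiction proves the first part.

If $b\ne0$, then $Q$ has an extreme point $x_0$. It lies in the support of $b$ and on $\partial Q$, so $b$ is not constant near it. Hence $(x_0,L)\in\mathcal K_b$ for some $L$, and $L$ is not visible by the first part. Under the hypothesis of the second part we thus have $b=0$, and Theorem \ref{thm1} gives $f_1=f_2$.
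\end{proof}

\begin{remark}\label{rem:jump}
Continuity on the interfaces cannot be omitted, as the radial construction of \cite{Ste} shows in the following form. Let $a=\mu\chi_{B_1}$, and let $f\ge0$ be smooth, radial and equal to $1$ on $B_1$. For $|s|<1$ put $\ell=\sqrt{1-s^2}$. Then $p=\frac12R_0f-\ell$ is a smooth function of $\ell\in[0,1]$, and
\[
R_af-R_0f=F(\ell):=(p-\mu^{-1})(e^{-2\mu\ell}-1)-2\ell,\qquad F(0)=0,\quad F'=O(\mu).
\]
Abel inversion gives $R_af=R_0\tilde f$ with
\[
\tilde f(x)=f(x)+\frac{\chi_{B_1}(x)}{\pi}\int_0^{\pi/2}F'\big(\sqrt{1-|x|^2}\,\sin\alpha\big)\dd\alpha .
\]
For small $\mu>0$ this source is non-negative and is $C^{1/2}$ up to the unit circle from each side. All tangents to the circle are visible.
\end{remark}

\subsection{Theorem \ref{thm3} and related results}

We now allow the source to jump together with the attenuation. By Remark \ref{rem:jump}, this requires more regularity.

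\begin{defn}[Piecewise regular]
A pair is piecewise regular if $a=\sum c_i\chi_{\Omega_i}$ and $f=\sum F_i\chi_{\Omega_i}$. Here the sums are finite, $c_i\in\R$, $F_i\in C^1(\R^2)$, and each $\Omega_i$ is a bounded open set whose boundary is a finite union of compact embedded $C^2$ arcs meeting only at end points. The boundaries of different $\Omega_i$ may meet in any way.
\end{defn}

Let $L$ be a directed line. By Sard's theorem, almost every line perpendicular to $L$ meets the arcs finitely often. So $a$ and $f$ have traces $a_\pm,f_\pm$ from the two sides at almost every point of $L$. Let $u_\pm$ and $E_\pm$ be the functions $u$ and $E$ computed along $L$ from $(a_\pm,f_\pm)$. We say that there is \emph{no cancellation} at $x\in J_a$ if the jumps of $f$ and $a$ across the interface satisfy
\begin{equation}\label{nc}
[f](x)\ne[a](x)\,u_\pm(x)
\end{equation}
for at least one sign and one direction of the tangent line. The condition in \cite{HR2} is this inequality with $\frac12(u_++u_-)$ in place of $u_\pm$, imposed at every point which is not a corner. It implies \eqref{nc}, so the next theorem contains \cite[Theorem 1]{HR2}.

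\begin{theorem}\label{thm3}
Let two piecewise regular pairs have the same data. If for each of them there is no cancellation at $\Hm$-almost every point of its set $J_a$, then the pairs coincide almost everywhere.
\end{theorem}

No sign condition is needed here. The example in Remark \ref{rem:jump} shows that $C^1$ cannot be replaced by $C^{1/2}$ in the definition of piecewise regular.

Let $\Gamma$ be the union of the arcs of both pairs. Call $x\in\Gamma$ \emph{regular} if it is not an end point and all arcs through $x$ coincide near $x$. The other points of an arc $\gamma$ are end points or relative boundary points of the closed sets $\gamma\cap\gamma'$. So the regular points are open and dense in $\gamma$.

By dominated convergence, $R_{a_j}f_j$ is continuous at every line meeting $\Gamma$ in a null set, and the two transforms agree at such lines. Moreover $R_{a_j}f_j$ is $C^1$ near every line which is transversal to the arcs and avoids their end points. Indeed, the crossing parameters are then $C^1$ functions of the line, and the transform is a $C^1$ function of the line and these parameters, even where some of them coincide.

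\begin{lemma}\label{lem:curved}
Under the hypotheses of Theorem \ref{thm3}, $[a_1]=[a_2]$ on every arc $\gamma$ of regular points with non-zero curvature.
\end{lemma}
\begin{proof}
The jumps $\alpha_j=[a_j]$ are constant on $\gamma$, and we may assume that $\alpha_1\ne0$. We first show that almost every tangent to $\gamma$ is transversal to the arcs elsewhere and avoids the end points. By Sard's theorem, the tangent directions at points of $\Gamma$ with zero curvature form a null set. The tangents to a curved subarc, or the lines through an end point, form locally a graph $s=h(\omega)$ with $h'=-t$, where $t$ is the parameter of the point of contact. Two such graphs cross transversally when the points of contact differ, so this happens for only countably many tangents to $\gamma$.

Choose such a tangent, and a direction on it, for which \eqref{nc} holds for the first pair. After a rigid motion and possibly a reflection, the point of contact is the origin and $\gamma$ is the graph $s=kt^2/2+o(t^2)$ with $k>0$. For small $s>0$ the parallel line cuts a chord $(t_-,t_+)$, with $t_\pm=\pm\sqrt{2s/k}+o(\sqrt s)$. Let $\ell=t_+-t_-$.

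Fix one of the pairs, and write $g(s)$ for its data on these lines. Let $g^0$, $u^0$, $E^0$ be computed after continuing $a$ and $f$ across $\gamma$ from below. Then $g^0$ is $C^1$ near $0$, and $g=g^0$ for $s<0$. The function $q=([f]-\alpha u^0)E^0$ is $C^1$ near the origin. Subtracting the two transport equations gives, for $s>0$,
\[
g-g^0=\int_{t_-}^{t_+}q(t,s)e^{-\alpha(t_+-t)}\dd t=q(0)\Big(\ell-\frac{\alpha}{2}\ell^2\Big)+o(\ell^2),
\]
where we used $t_++t_-=o(\ell)$. Since $g_1^0=g_2^0$ for $s<0$, we have $g_1^0-g_2^0=o(s)=o(\ell^2)$ for $s>0$. Hence $q_1(0)=q_2(0)$ and $\alpha_1q_1(0)=\alpha_2q_2(0)$. By \eqref{nc}, $q_1(0)\ne0$, so $\alpha_1=\alpha_2$.
\end{proof}

\begin{lemma}\label{lem:flat}
Under the hypotheses of Theorem \ref{thm3}, $[a_1]=[a_2]$ on every straight segment of regular points.
\end{lemma}
\begin{proof}
Again assume that $[a_1]\ne0$. Let the segment lie on the $x_1$-axis, directed so that \eqref{nc} holds for the first pair at one of its points. Consider lines through $(t,0)$ whose slopes tend to $0$ from above or from below, omitting the countably many which meet $\Gamma$ in positive length. By dominated convergence the data tend to limits $g_{-+}(t)$ and $g_{+-}(t)$. Here $g_{-+}(t)$ is the transform along the axis computed from $(a_-,f_-)$ before $t$ and from $(a_+,f_+)$ after $t$, and $g_{+-}(t)$ has the sides exchanged. For both pairs,
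\[
g_{-+}(t)-g_{-+}(-\infty)=E_+(t)\,(u_--u_+)(t),\qquad g_{+-}(t)-g_{+-}(-\infty)=E_-(t)\,(u_+-u_-)(t).
\]
On the segment $u_\pm'=f_\pm-a_\pm u_\pm$. So \eqref{nc} implies that $u_+\ne u_-$ on some subinterval for the first pair. There the quotient of the two identities shows that $E_+/E_-$ is the same for both pairs. Its logarithmic derivative is $a_+-a_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Every arc of regular points contains a curved subarc or is straight. By Lemmas \ref{lem:curved} and \ref{lem:flat}, $b$ has no jump at any regular point. Almost every horizontal line is transversal to the arcs and avoids their end points. Since the other non-regular points are nowhere dense in each arc, arbitrarily close to such a line there is a parallel one meeting $\Gamma$ only in finitely many regular points. On that line $b$ has no jumps, so it vanishes. As $b$ is locally constant off $\Gamma$, we get $b=0$. Theorem \ref{thm1} finishes the proof.
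\end{proof}

Corners can be detected even when their sides are not visible. For piecewise regular pairs, $b(x_0+\epsilon x)$ converges as $\epsilon\to0$ to a function $b_0$ which is constant on finitely many sectors. We call $x_0$ a \emph{corner} of $b$ if $b_0\ne0$ and $b_0$ vanishes outside a sector of angle less than $\pi$.

\begin{lemma}\label{lem:corner}
Let two piecewise regular pairs have the same data, with sources in $C^1_c(\R^2)$ which are non-negative and not identically zero. Then no point of $\partial Q$ is a corner of $b$.
\end{lemma}
\begin{proof}
Suppose that the origin is such a point. By Sard's theorem, almost every line through it is transversal to all the arcs and contains no other end point. Let $t_i(s)$ be the crossing parameters on nearby parallel lines, and let $\Delta_i$ be the jumps of $a$ there in the direction $\theta$. For small $s\ne0$,
\[
\partial_sR_af=\int E\,\partial_sf\dd t+\sum_i\Delta_i\,t_i'(s)\,w(s\theta^\perp+t_i(s)\theta,\theta).
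\]
Consider an arc leaving the origin at angle $\omega_i$, across which $a$ jumps anticlockwise by $\beta_i$. It is met on one side of $s=0$ only, where $t_i'\to\cot(\omega_i-\omega)$ and $\Delta_i=-\beta_i\operatorname{sgn}s$. So, as in \cite[Lemma 2]{HR1}, $\partial_sR_af$ jumps at $s=0$ by
\[
w(0,\theta)\,k_a(\omega),\qquad k_a(\omega)=\sum_i\beta_i\cot(\omega-\omega_i).
\]

The lines through the origin which meet $\{f_1>0\}$ form a non-empty open set. Almost every one has a direction $\theta$ whose forward ray misses $Q$. By Theorem \ref{thm1} and continuity in $y$, we have $w_1(0,\theta)=w_2(0,\theta)$ for almost every such $\theta$. If this value is zero, then \eqref{reverse} gives $w_1(0,-\theta)=w_2(0,-\theta)$, and that value is positive. Since $k_a$ has period $\pi$, in either case $k_{a_1}(\omega)=k_{a_2}(\omega)$.

Thus $k_{a_1}-k_{a_2}=k_{b_0}$ vanishes on a set of positive measure. But the rays across which $b_0$ jumps have distinct angles modulo $\pi$, and there is at least one. So $k_{b_0}$ is a meromorphic function with a pole, which is a contradiction.
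\end{proof}

\begin{corollary}\label{cor:poly}
The data determine the pair among all $(a,f)$ for which $a$ is a finite linear combination of characteristic functions of polygons and $f\in C^1_c(\R^2)$ is non-negative and not identically zero.
\end{corollary}
\begin{proof}
If $b\ne0$, then $Q$ is a polygon and its vertices are corners of $b$. Apply Lemma \ref{lem:corner} and Theorem \ref{thm1}.
\end{proof}

This covers attenuations on pixel grids, without knowledge of the grid or of the values. We also recover \cite[Theorem 2]{HR1}. As there, $a$ is \emph{nicely multi-bang} if $a=\sum c_i\chi_{C_i}$ with $c_i\ne0$ and piecewise smooth bounded open convex sets $C_n\Subset\dots\Subset C_1$.

\begin{corollary}\label{cor:nested}
The data determine the pair among all $(a,f)$ for which $a$ is nicely multi-bang, $0\le f\in C_c^1(\R^2)$ is not identically zero, and the tangents at points of non-zero curvature meet $\{f>0\}$.
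\end{corollary}
\begin{proof}
Suppose that $b\ne0$. Cancel the common outer terms of $a_1$ and $a_2$, and let $C$ and $C'$ be the outermost remaining sets, one of which may be empty. Either $C=C'$ with different coefficients or, after exchanging the pairs, the support function of $C$ exceeds that of $C'$ on an open set. In both cases there is an open set of outer normals for which $Q$ and $\overline C$ have the same contact set with their supporting line, and $b$ is a non-zero multiple of $\chi_C$ near that set. By Sard's theorem, for some such normal the contact set is a single point, which is either a point of non-zero curvature or a corner. The first contradicts Theorem \ref{thm2}(1), and the second contradicts Lemma \ref{lem:corner}. So $b=0$, and Theorem \ref{thm1} applies.
\end{proof}

\section{Non-uniqueness without symmetry}\label{sec:non}

Invisible interfaces can cause non-uniqueness even when there is no symmetry to explain it.

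\begin{theorem}\label{thm4}
For every integer $N\ge2$ there are a nicely multi-bang attenuation $a\ge0$, invariant under no isometry of the plane other than the identity, and non-radial sources $0\le f_1,f_2\in C_c^{N-1}(\R^2)$ with $\{f_1>0\}=\{f_2>0\}=B_1$, such that
\[
R_af_1=R_0f_2 .
\]
\end{theorem}

The attenuation will consist of a circular ring and a large elliptical ring. The circular ring leaves enough freedom in the sources to absorb the effect of the elliptical one.

Let $\varpi(s)=(1-s^2)_+^{N+1/2}$ and $\gamma_N=\int_{-1}^1(1-t^2)^N\dd t$. Call $h\in C^\infty([-1,1]\times\Sp)$ \emph{even} if $h(-s,\omega+\pi)=h(s,\omega)$, and \emph{consistent} if it satisfies the moment conditions
\[
\iint h\,\varpi\,s^je^{-ik\omega}\dd s\dd\omega=0\qquad(0\le j<|k|).
\]

\begin{lemma}\label{lem:range}
There is a linear map $h\mapsto\phi_h\in C^\infty(\overline{B_1})$, defined on real, even, consistent $h$, such that
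\[
R_0\big[(1-|x|^2)_+^N\phi_h\big]=\gamma_N\varpi h .
\]
Moreover $\phi_h$ is real, $\phi_1=1$, and $\|\phi_h\|_\infty\le C\|h\|_{C^M}$ for some $M$ and $C$ depending only on $N$.
\end{lemma}
\begin{proof}
Let $Y_n$ be the orthogonal polynomials for the weight $\varpi$, with $Y_n(1)=1$. For $n\ge|k|$ with $n-k$ even, let $Z_{nk}$ be the disc polynomial of degree $n$ and angular frequency $k$ for the weight $(1-|x|^2)^N$, with $Z_{nk}(1,0)=1$. We use two classical facts: $|Z_{nk}|\le1$ on $B_1$ \cite{DX}, and \cite{Dav,Lou}
\[
R_0\big[(1-|x|^2)^N_+Z_{nk}\big]=i^k\gamma_N\,\varpi(s)Y_n(s)e^{ik\omega}.
\]
Expand $h=\sum h_{nk}Y_n(s)e^{ik\omega}$. Consistency and evenness say that only the above indices occur. Integration by parts with the Gegenbauer operator shows that $h_{nk}$ decays faster than any power of $n$, and that $\sum|h_{nk}|\le C\|h\|_{C^M}$. Put $\phi_h=\sum i^{-k}h_{nk}Z_{nk}$. By Markov's inequality the series converges with all its derivatives. The sum is real because $R_0$ is injective.
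\end{proof}

For $\mu>0$ let $m_0(s)=\exp\big(-\mu(\sqrt{9-s^2}-\sqrt{4-s^2})\big)$.

\begin{lemma}\label{lem:interp}
There is $K=K(\mu,N)\ge1$ such that for each $n\ge1$ there is a linear map $\mathcal T_n$ taking $c=(c_0,\dots,c_{n-1})\in\mathbb C^n$ to a function $h$, holomorphic for $|s|<2$, with
\[
\int h\varpi s^j\dd s=0\quad(0\le j<n),\qquad
\int m_0h\varpi s^j\dd s=\begin{cases}c_j,&0\le j<n,\\0,&n\le j<2n,\end{cases}
\]
and $|h(s)|\le K^n\max_j|c_j|$ for $|s|\le3/2$.
\end{lemma}
\begin{proof}
Let $p,q$ be polynomials of degree less than $2n$ whose coefficients together form a unit vector, and let $\eta=\|p+m_0q\|_{L^2(\varpi)}$. We claim that $\eta\ge C^{-n}$. The function
\[
\Phi(z)=p(2\sin z)+\exp\big(-\mu\sqrt{9-4\sin^2z}+2\mu\cos z\big)\,q(2\sin z)
\]
is holomorphic and bounded by $C^n$ in a fixed strip about the real axis. Its $L^2$ norm on $[-1/4,1/4]$ is at most $C\eta$. Apply the two-constants theorem to $\int_0^z\Phi$ in a rectangle slit along this interval, and then Cauchy's estimate. This gives $|\Phi|\le C^n\eta^\alpha$ on $[-4,4]$ for a fixed $\alpha>0$. For real $|z|\le1/4$,
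\[
\Phi(z)-\Phi(\pi-z)=2e^{-\mu\sqrt{9-4\sin^2z}}\sinh(2\mu\cos z)\,q(2\sin z).
\]
So $q$, and then $p$, is bounded by $C^n\eta^\alpha$ on a fixed interval. By Bernstein's growth inequality the same holds for their coefficients, with a larger $C$. This proves the claim.

It follows that the Gram matrix in $L^2(\varpi)$ of the functions $s^j$ $(j<n)$ and $m_0s^j$ $(j<2n)$ has an inverse of norm at most $C^{2n}$. Take for $h$ the element of their span with the prescribed inner products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{The unperturbed sources.} Fix $\mu>0$ so small that $\phi_{m_0}>0$ on $\overline{B_1}$, which is possible by Lemma \ref{lem:range}. Choose a real, non-zero, even polynomial $p$ with $\int p\varpi=\int pm_0\varpi=0$, and put $h^0=1+p(s)\cos2\omega$. Both $h^0$ and $m_0h^0$ are even and consistent. After scaling $p$ down, $\phi_{h^0}$ and $\phi_{m_0h^0}$ are positive on $\overline{B_1}$. Take $K$ from Lemma \ref{lem:interp} and let $T=8K^2$.

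\emph{The attenuation.} Let $\mathcal E$ be the ellipse $\{x_1^2/(\rho^2+1)+x_2^2/\rho^2<1\}$, let $x^*=(1,1)$, and for large $\rho$ put
\[
a=\mu\,\chi_{B_3\setminus B_2}+\epsilon\,\chi_{x^*+(2\mathcal E\setminus\mathcal E)} .
\]
This is nicely multi-bang. An isometry preserving $a$ fixes $0$ and $x^*$ and preserves the ellipses, so it is the identity. A line meeting $B_1$ crosses each ring in two segments of equal length. For $f$ supported in $\overline{B_1}$ we therefore have $R_af=m_0m_1R_0f$, where
\[
m_1=\exp\Big(-\epsilon\,\frac{\rho\sqrt{\rho^2+1}}{H}\big(\sqrt{4H-\tilde s^2}-\sqrt{H-\tilde s^2}\,\big)\Big),\quad H=\rho^2+\sin^2\omega,\quad\tilde s=s-x^*\cdot\theta^\perp .
\]
The function $m_1$ is real and even. Fix $\rho$ so large that the exponent is holomorphic near $\{|s|\le T,\ T^{-1}\le|e^{i\omega}|\le T\}$. Then
\[
m_1=1+\sum_{\nu\ge0,\ l\in\mathbb Z}n_{\nu l}\,s^\nu e^{il\omega},\qquad|n_{\nu l}|\le\delta\,T^{-\nu-|l|},
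\]
where $\delta\to0$ as $\epsilon\to0$. Below, constants do not depend on $\epsilon$.

\emph{The moment conditions.} We seek $h$ near $h^0$ such that $h$ and $m_0m_1h$ are both consistent. For arrays $c=(c_{kj})_{0\le j<|k|}$ let $\|c\|=\sup(2K)^{|k|}|c_{kj}|$, and put
\[
h=h^0+\sum_{k\ne0}h_k(s)e^{ik\omega},\qquad h_k=\mathcal T_{|k|}\big((c_{kj})_j\big).
\]
Then $|h_k|\le2^{-|k|}\|c\|$ for $|s|\le3/2$. So $h$ is smooth and consistent, and $\|h-h^0\|_{C^M}\le C\|c\|$. Let $X_{kj}=\int m_0h_k\varpi s^j\dd s$, with $h_0=0$, and let $X^0_{kj}$ be the corresponding moments of the Fourier coefficients of $h^0$. The function $m_0m_1h$ is consistent exactly when
\begin{equation}\label{fixed}
c_{kj}=-\sum_{\nu,l}n_{\nu l}X^0_{k-l,\,j+\nu}-\sum_{\nu,l}n_{\nu l}X_{k-l,\,j+\nu}\qquad(0\le j<|k|).
\end{equation}
The $X^0_{kj}$ are bounded and vanish for $|k|>2$, so the first sum is an array of norm at most $C\delta$. In the second sum write $k'=k-l$, $j'=j+\nu$ and $d=\nu+|l|$, so that $|k|\le|k'|+d$. For $k'\ne0$ there are three cases.
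\begin{itemize}
\item If $j'<|k'|$, then $|X_{k'j'}|=|c_{k'j'}|\le(2K)^{d-|k|}\|c\|$.
\item If $|k'|\le j'<2|k'|$, then $X_{k'j'}=0$.
\item If $j'\ge2|k'|$, then $d\ge(2|k'|-j)+(|k|-|k'|)>|k'|$, so $|k|<2d$. Hence $|X_{k'j'}|\le C\|c\|\le C(2K)^{2d-|k|}\|c\|$.
\end{itemize}
Since $T=2(2K)^2$, the second sum is a linear operator on arrays of norm at most $C\delta\sum_{\nu,l}2^{-\nu-|l|}$. For small $\epsilon$, \eqref{fixed} thus has a solution with $\|c\|\le C\delta$.

\emph{The sources.} Replace $h$ by the real part of its even part. As $m_0m_1$ is real and even, $h$ and $m_0m_1h$ remain consistent. They tend in $C^M$ to $h^0$ and $m_0h^0$ as $\epsilon\to0$. Put
\[
f_1=(1-|x|^2)_+^N\,\phi_h,\qquad f_2=(1-|x|^2)_+^N\,\phi_{m_0m_1h}.
\]
For small $\epsilon>0$ both functions are positive on $B_1$, by Lemma \ref{lem:range}. Their Radon transforms depend on $\omega$, so neither is radial about the centre of its support. Finally $R_af_1=\gamma_N\varpi\,m_0m_1h=R_0f_2$.
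\end{proof}

\section{Conclusion}\label{sec:conc}

For continuous non-negative sources, uniqueness for multi-bang attenuation requires no regularity of the interfaces beyond finite perimeter. This is the natural class for the reconstruction method of \cite{HR1}, which combines a multi-bang penalty with total variation. Neither of the other two hypotheses of Theorem \ref{thm2} can simply be deleted. Remark \ref{rem:jump} shows this for continuity. Theorem \ref{thm4} shows it for visibility, even if all symmetric configurations are excluded.

Several questions remain. We have not proved uniqueness for level sets of infinite perimeter, where the error terms in Lemma \ref{lem:log} are no longer controlled. In Theorem \ref{thm2} we require visibility of limits of tangent lines, and we do not know whether visibility of almost every tangent would suffice. We also do not know whether non-cancellation can be dropped when both $a$ and $f$ are piecewise constant, as the experiments in \cite{HR2} suggest, and we have proved no stability estimates.

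\end{document}
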